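\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Comparison Principle for Hamilton-Jacobi-Bellman Equations via Dominated Convergence}
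\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the comparison principle for convex Hamilton-Jacobi equations on subsets of $\bR^d$ under two conditions. The first is an asymptotically exact estimate that is needed at only one point at a time. The second is locally uniform, but may lose arbitrary constants. For a Bellman Hamiltonian, the first condition can also be checked one control at a time.

The result contains the comparison theorem of Kraaij and Schlottke, and removes from it both the equicontinuity of the cost and the uniformity of the continuity estimate in the control. Their growth condition becomes one of several ways to verify our second condition, so that degenerate internal Hamiltonians are allowed. The result also holds for second order equations and for unbounded solutions.

We show that the growth condition cannot simply be deleted, and that comparison for every fixed control does not imply comparison for the Bellman equation. For linear internal Hamiltonians, we find the exact rate at which the Lipschitz constant may grow with the cost.

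\smallskip
\noindent\textbf{MSC2020:} 49L25, 35F21, 35B51
\end{abstract}

\section{Introduction and aim of this note}

We study uniqueness of viscosity solutions to
\begin{equation}\label{eq:HJB}
u(x)-\lambda\,\cH(x,\nabla u(x))=h(x),\qquad x\in E\subseteq\bR^d,\tag{HJB}
\end{equation}
where $\lambda>0$, $h\in C_b(E)$, and no boundary condition is imposed. Our main interest is in Hamiltonians
\begin{equation}\label{eq:H}
\cH(x,p)=\sup_{\theta\in\Theta}\left[\Lambda(x,p,\theta)-\cI(x,\theta)\right]
\end{equation}
built from a convex internal Hamiltonian $\Lambda$ and a cost $\cI$ with values in $[0,\infty]$. They describe the large deviations of Markov processes with two time scales \cite{FK06,BDG18}. In that setting $\Lambda$ is often neither coercive nor Lipschitz, and $\cI$ is a Donsker-Varadhan functional.

\smallskip

Kraaij and Schlottke \cite[Theorem 2.6]{KS} proved the comparison principle for such Hamiltonians. Apart from basic continuity and compactness, they use three hypotheses, which we recall precisely in Section \ref{sec:assumptions}.
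\begin{enumerate}[(K1)]
\item $\Lambda$ satisfies the \emph{continuity estimate} needed for doubling of variables, uniformly over compact sets of states and controls.
\item The functions $\Lambda(x,\cdot,\theta)$ have comparable growth for all $\theta$.
\item The functions $\cI(\cdot,\theta)$ are locally comparable and equicontinuous on sublevel sets.
\end{enumerate}
Della Corte and Kraaij \cite{DK} allow $\cI$ to depend on $p$. They replace these hypotheses by a uniform continuity estimate for $\Lambda-\cI$ and compactness of the relevant controls. Second order and nonlocal operators are treated in \cite{DFKN}, for a compact set of controls and a cost whose modulus of continuity is uniform in the control; see \cite{DFKN2} for domains with boundary. For unbounded controls under Lipschitz-type conditions we refer to \cite{Ga00,DL06,Mi21}.

\smallskip

Our aim is to show that the exactness of the continuity estimate and its uniformity are never needed at the same time. Take the quadratic penalization, so that $p=n(x-y)$ with $n$ large. Slightly simplified, our two conditions are the following.
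\begin{enumerate}[(i)]
\item \emph{Pointwise estimate.} Fix $x$. If $n|x-y_n|^2\to0$ and $\limsup\cH(y_n,p_n)\le c$, then $\limsup\cH(x,p_n)\le c$.
\item \emph{Coarse estimate.} On compact sets, upper bounds on $n|x-y|^2$ and $\cH(y,p)$ imply \emph{some} upper bound on $\cH(x,\kappa p)$, for \emph{some} $\kappa>0$.
\end{enumerate}
In fact we need the conclusion of (i) only for each affine minorant of $\cH(x,\cdot)$. In this form (i) passes from the individual Hamiltonians $\Lambda(\cdot,\cdot,\theta)$ to $\cH$, provided each function $\cI(\cdot,\theta)$ is continuous.

\smallskip
\textbf{Sketch of the argument}
\smallskip

We regularize the supersolution by inf-convolution and mollification, as is classical for convex Hamiltonians, cf.\ \cite{BJ90}. The resulting functions $f_n$ need not be approximate supersolutions, since $\cH(x,\nabla f_n)$ may be very large at points that move with $n$. We show that a convex combination of them is one.

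Let $\cL$ be the Legendre transform of $\cH$. If no convex combination works, a separation argument gives a single probability measure $\mu$ with $\int\cL\,\dd\mu<\infty$ and an $\eta>0$ such that
\[
\int\left[\ip{\nabla f_n(x)}{w}-\cL(x,w)+\frac{h(x)-f_n(x)}{\lambda}\right]\mu(\dd x,\dd w)\ge\eta\qquad\text{for all }n.
\]
By (i), the limit superior of the integrand is non-positive at every point. By (ii), the integrand is at most $C+\cL/\kappa$. This contradicts Fatou's lemma. The passage to measures follows the duality method of \cite{FV89,Vi93}, and the use of convex combinations is a variant of Mazur's lemma.

\smallskip
\textbf{Illustration in the context of an example}
\smallskip

Let $E=\bR^d$, $\bT=\bR/\mathbb{Z}$ and $\Theta=\cP(\bT)$. Consider
\begin{equation}\label{eq:example}
\begin{aligned}
\Lambda(x,p,\theta)&=\int_\bT\left[|c(x,z)^Tp|^2+\ip{b(x,z)}{p}\right]\theta(\dd z),\\
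\cI(x,\theta)&=\int_\bT k(x,z)\,g'(z)^2\,\dd z\qquad\text{if }\theta=g^2\dd z,\quad 0\le g\in H^1(\bT),
\end{aligned}
\end{equation}
with $\cI=\infty$ for all other $\theta$. The coefficients $b,c$ are bounded, continuous, and Lipschitz in $x$ uniformly in $z$. We take $k(x,z)=1+\mathbf 1_{[0,1/2]}(z-x_1)$, with $z-x_1$ read modulo $1$. Thus the slow diffusion may degenerate, and the fast one moves in a two-phase medium whose interface follows the slow variable.

Condition (K2) fails if $c(x,\cdot)$ vanishes somewhere but not everywhere. Condition (K3) fails as well. Indeed, if $x_1\ne y_1$ are close and $g'$ is concentrated between the two interfaces, we can have $\cI(x,\theta)=1$, $\cI(y,\theta)=2$ and $\cI(\cdot,\theta)\le2$. The same controls violate the continuity hypotheses of \cite{DK,DFKN}. We prove the comparison principle for \eqref{eq:example} in Section \ref{sec:examples}.

\smallskip
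\textbf{Summary and overview of the paper}
\smallskip

Relative to \cite{KS}, we obtain the following.
\begin{itemize}
\item (K1) is needed only for each fixed control, and (K3) is replaced by continuity of each $\cI(\cdot,\theta)$.
\item (K2) is replaced by the coarse estimate. It cannot be deleted outright, even if $\Theta$ is compact.
\item The theorem holds for second order equations and for solutions that grow more slowly than a containment function. Both extensions were suggested in \cite{KS}.
\end{itemize}
One might hope for a version in which (K1) is replaced by the comparison principle for each $\Lambda(\cdot,\cdot,\theta)$. We show that this version is false. We do not claim that our conditions are necessary for an individual Hamiltonian, and we consider only stationary, local equations.

\smallskip

Section \ref{sec:results} contains the statements. The comparison principle is proved in Section \ref{sec:comparison} and the sharpness results in Section \ref{sec:sharp}. In Section \ref{sec:examples} we treat degenerate versions of both examples of \cite{KS}.

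\section{Main Results}\label{sec:results}

We fix terminology in Section \ref{sec:prelim} and state the results in Section \ref{sec:main}. The estimates and assumptions to which they refer are collected in Section \ref{sec:assumptions}.

\subsection{Preliminaries}\label{sec:prelim}

The set $E\subseteq\bR^d$ is locally compact and contained in the closure of its interior, and $\Theta$ is a Polish space. A function on $E$ or $E^2$ is called $C^k$ if it is the restriction of a $C^k$ function on an open neighbourhood. We write $\|h\|$ for the supremum norm and $r^+=\max\{r,0\}$.

By a \emph{Hamiltonian} we mean a continuous map $\cG:E\times\bR^d\to\bR$ that is convex in $p$ and satisfies $\cG(x,0)=0$. Its Legendre transform
\[
\cG^*(x,w)=\sup_p\left[\ip pw-\cG(x,p)\right]
\]
is non-negative and lower semi-continuous. We write $\cL=\cH^*$. A \emph{containment function} for $\cH$ is a non-negative $\Upsilon\in C^1(E)$ with compact sublevel sets such that $c_\Upsilon:=\sup_x\cH(x,\nabla\Upsilon(x))<\infty$. Its existence already forces $E$ to be locally compact.

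\begin{definition}[Viscosity solutions and comparison principle]\label{def:visc}
An upper semi-continuous $u:E\to\bR$ is a \emph{subsolution} of \eqref{eq:HJB} if
\[
u(x)-\lambda\cH(x,\nabla f(x))\le h(x)
\]
whenever $f$ is $C^1$ near $x\in E$ and $u-f$ has a local maximum at $x$ relative to $E$. A lower semi-continuous $v:E\to\bR$ is a \emph{supersolution} if the reverse inequality holds at local minima of $v-f$.

The \emph{comparison principle} holds for $\cH$ if, for all $\lambda>0$ and $h_1,h_2\in C_b(E)$,
\begin{equation}\label{eq:CP}
\sup_E(u-v)\le\sup_E(h_1-h_2)
\end{equation}
for every subsolution $u$ with data $h_1$ that is bounded above and every supersolution $v$ with data $h_2$ that is bounded below.
\end{definition}

In \cite{KS}, solutions are defined through maximizing sequences. The two definitions agree, see Appendix \ref{app:visc}.

\subsection{Main results: comparison and sharpness}\label{sec:main}

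The first theorem does not use the representation \eqref{eq:H}.

\begin{theorem}[Comparison principle]\label{thm:main}
Let $\cH$ be a Hamiltonian with a containment function $\Upsilon$. Suppose that, for one penalization sequence, $\cH$ satisfies the coarse estimate and the pointwise estimate at every $x\in E$. Then the comparison principle holds for $\cH$.

Moreover, \eqref{eq:CP} remains true if we only assume that $u-\eps\Upsilon$ is bounded above and $v+\eps\Upsilon$ is bounded below for every $\eps>0$.
\end{theorem}

\begin{theorem}[Bellman equations]\label{thm:bellman}
Let $\cH$ be given by \eqref{eq:H}, and let Assumptions \ref{ass:Lambda} and \ref{ass:I} hold. Then $\cH$ is a Hamiltonian and satisfies the pointwise estimate everywhere. Hence Theorem \ref{thm:main} applies if $\cH$ satisfies the coarse estimate for the same penalization sequence. This is so in each of the following cases.
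\begin{enumerate}[(a)]
\item There is a Hamiltonian $\cG$ satisfying the coarse estimate such that, for every compact $K\subseteq E$, the maps $\cG$ and $\cH$ are bounded above on the same subsets of $K\times\bR^d$.
\item For every compact $K$ and $M>0$ there are $\kappa\in(0,1]$ and $C>0$ such that
\begin{align}
\Lambda(x,\kappa p_n(x,y),\theta)&\le C\left(1+\Lambda(y,q_n(x,y),\theta)^++\cI(x,\theta)\right),\label{eq:coarseLambda}\\
\cI(y,\theta)&\le C\left(1+\cI(x,\theta)\right)\label{eq:coarseI}
\end{align}
for all large $n$, all $\theta$, and all $x,y\in K$ with $\Phi_n(x,y)\le M$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:KS}
Suppose that (A1), (A2), (K2) and Assumption \ref{ass:I} hold, and that $\cH$ has a containment function. Suppose that there is a penalization function $\Psi$ for which each single Hamiltonian $\Lambda(\cdot,\cdot,\theta)$ satisfies the continuity estimate. Then the comparison principle holds for $\cH$.
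\end{corollary}

In Remark \ref{rem:contains} we deduce \cite[Theorem 2.6]{KS} and the stationary comparison theorem of \cite{DK}.

\begin{theorem}[Second order equations]\label{thm:second}
With the conventions of Definition \ref{def:second}, Theorems \ref{thm:main} and \ref{thm:bellman} hold for the equation $u-\lambda\cH(x,\nabla u,\nabla^2u)=h$.
\end{theorem}

The last two theorems show how far the hypotheses can be weakened.

\begin{theorem}[Counterexamples]\label{thm:counter}
Let $E=\bR^2$. In each of the following situations there is an example with compact $\Theta$ in which the comparison principle fails for $\cH$.
\begin{enumerate}[(a)]
\item All hypotheses of \cite[Theorem 2.6]{KS} hold except (K2), and $\cI$ does not depend on $x$.
\item All hypotheses of \cite[Theorem 2.6]{KS} hold except (K1), $\cI=0$, and the comparison principle holds for $\Lambda(\cdot,\cdot,\theta)$ for every $\theta$.
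\end{enumerate}
In (a) the map $\cH$ satisfies the pointwise estimate, and in (b) it satisfies the coarse estimate. Thus neither estimate can be dropped from Theorem \ref{thm:main}.
\end{theorem}

\begin{theorem}[Optimal growth of the Lipschitz constant]\label{thm:growth}
Let $\varphi:[1,\infty)\to[1,\infty)$ be continuous, with $\varphi(s)/s$ non-decreasing. Consider the class of all $\cH$ of the form \eqref{eq:H} with the following properties: $E=\bR^d$ for some $d$; $\Lambda(x,p,\theta)=\ip{b(x,\theta)}{p}$ with $b$ continuous; $\cI$ satisfies Assumption \ref{ass:I}, and \eqref{eq:coarseI} on compact sets; $\sup_x\cH(x,p)<\infty$ for every $p$; and
\[
|b(x,\theta)-b(y,\theta)|\le\varphi(1+\cI(x,\theta))\,|x-y|\qquad\text{whenever }\cI(x,\theta)<\infty.
\]
\begin{enumerate}[(a)]
\item The comparison principle holds for all members of this class if and only if $\varphi(s)/s$ is bounded.
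\item It holds for all members with bounded $b$ if and only if $\int_1^\infty\dd s/\varphi(s)=\infty$.
\end{enumerate}
\end{theorem}

The sufficiency in (a) is close to known conditions in which the Lipschitz constant grows linearly with the running cost, see \cite{Ga00}. An example of non-uniqueness for a locally Lipschitz convex Hamiltonian was given in \cite{Mi15}. The contribution of Theorem \ref{thm:growth} is the location of the two thresholds.

\subsection{Assumptions}\label{sec:assumptions}

\begin{definition}[Penalization sequence]
A \emph{penalization sequence} consists of non-negative functions $\Phi_n\in C^1(E^2)$ that vanish on the diagonal and tend to infinity uniformly on compact subsets of $\{x\ne y\}$. We write
\[
p_n(x,y)=\nabla_x\Phi_n(x,y),\qquad q_n(x,y)=-\nabla_y\Phi_n(x,y),
\]
and omit the arguments when they are clear.
\end{definition}

\begin{definition}[Pointwise estimate]\label{def:P}
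A Hamiltonian $\cG$ satisfies the \emph{pointwise estimate at $x$} if the following holds. Let $c\in\bR$, and let $y_n\to x$ be a sequence in $E$, indexed by an infinite subset of $\bN$, such that
\begin{equation}\label{eq:Phyp}
\Phi_n(x,y_n)\to0,\qquad\limsup_n\cG(y_n,q_n(x,y_n))\le c.
\end{equation}
Then
\begin{equation}\label{eq:P}
\limsup_n\,\ip{p_n(x,y_n)}{w}\le c+\cG^*(x,w)\qquad\text{for every }w\in\bR^d.
\end{equation}
\end{definition}

By Fenchel's inequality, \eqref{eq:P} follows from $\limsup_n\cG(x,p_n)\le c$.

\begin{definition}[Coarse estimate]\label{def:D}
A Hamiltonian $\cG$ satisfies the \emph{coarse estimate} if for every compact $K\subseteq E$ and $M>0$ there are $\kappa\in(0,1]$ and $C>0$ such that, for all large $n$ and all $x,y\in K$,
\[
\Phi_n(x,y)\le M\ \text{ and }\ \cG(y,q_n(x,y))\le M\quad\Longrightarrow\quad\cG(x,\kappa p_n(x,y))\le C.
\]
\end{definition}

\begin{assumption}\label{ass:Lambda}
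The map $\Lambda:E\times\bR^d\times\Theta\to\bR$ has these properties.
\begin{enumerate}[label=(A\arabic*)]
\item $\Lambda$ is continuous.
\item $\Lambda$ is convex in $p$, and $\Lambda(x,0,\theta)=0$.
\item The map $\cH$ in \eqref{eq:H} is bounded above on compact sets and has a containment function.
\item There is a penalization sequence, independent of $\theta$, for which $\Lambda(\cdot,\cdot,\theta)$ satisfies the pointwise estimate at $x$ whenever $\cI(x,\theta)<\infty$.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{ass:I}
The cost $\cI:E\times\Theta\to[0,\infty]$ has these properties.
\begin{enumerate}[label=(B\arabic*)]
\item $\cI$ is lower semi-continuous.
\item For every $x$ there is a control $\theta_x^0$ with $\cI(x,\theta^0_x)=0$.
\item For compact $K$ and $M\ge0$, the set $\Theta_{K,M}=\bigcup_{x\in K}\{\theta:\cI(x,\theta)\le M\}$ is compact.
\item For each fixed $\theta$, the map $\cI(\cdot,\theta):E\to[0,\infty]$ is continuous.
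\end{enumerate}
\end{assumption}

For comparison, we recall the setting of \cite{KS}. A \emph{penalization function} is a non-negative $\Psi\in C^1(E^2)$ that vanishes exactly on the diagonal. Consider $\alpha_k\to\infty$ and points $x_k,y_k$ in a compact set with $\alpha_k\Psi(x_k,y_k)\to0$. A Hamiltonian $\cG$ satisfies the \emph{continuity estimate} if, for all such sequences,
\begin{equation}\label{eq:CE}
\liminf_k\left[\cG(x_k,\alpha_k\nabla_x\Psi(x_k,y_k))-\cG(y_k,-\alpha_k\nabla_y\Psi(x_k,y_k))\right]\le0
\end{equation}
provided the values of $\cG$ at $x_k$ are bounded below and those at $y_k$ are bounded above. The hypotheses of \cite[Theorem 2.6]{KS} are (A1), (A2), (B1)--(B3), a containment function for $\sup_\theta\Lambda$, and the following.
\begin{enumerate}[(K1)]
\item Estimate \eqref{eq:CE} holds with $\cG=\Lambda(\cdot,\cdot,\theta_k)$ for every relatively compact sequence $\theta_k$. A variant with two penalization functions is also allowed, see Appendix \ref{app:two}.
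\item For compact $K$ there are $M,C_1,C_2\ge0$ such that
\[
\Lambda(x,p,\theta_1)\le\max\{M,C_1\Lambda(x,p,\theta_2)+C_2\}
\]
for all $x\in K$ and all $p,\theta_1,\theta_2$.
\item Given $x$ and $M$, there are constants such that
\[
\cI(y_1,\theta)\le\max\{M',C_1'\cI(y_2,\theta)+C_2'\}
\]
for all $y_1,y_2$ near $x$ and $\theta\in\Theta_{\{x\},M}$. Given a compact $K$ and $M$, those functions $\cI(\cdot,\theta)$ that are bounded by $M$ on $K$ are equicontinuous on $K$.
\end{enumerate}

\begin{definition}[Second order conventions]\label{def:second}
Let $\mathbb S^d$ be the space of symmetric matrices with the trace inner product. For second order equations, the variables $p$ and $w$ range over $\bR^d\times\mathbb S^d$, and $\Lambda$ and all Hamiltonians are also required to be non-decreasing in the matrix variable. Test functions and $\Upsilon$ are $C^2$, and $\nabla f$ is replaced by $(\nabla f,\nabla^2f)$. We take $\Phi_n=\frac n2|x-y|^2$. All estimates are required for every choice of
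\[
p_n=(n(x-y),X),\qquad q_n=(n(x-y),Y)
\]
in which $X,Y$ have operator norm at most $3n$ and
\begin{equation}\label{eq:matrix}
\ip{X\xi}{\xi}-\ip{Y\zeta}{\zeta}\le3n|\xi-\zeta|^2\qquad\text{for all }\xi,\zeta\in\bR^d.
\end{equation}
\end{definition}

These are the matrices in the usual structure condition \cite[(3.14)]{CIL92}.

\section{The comparison principle}\label{sec:comparison}

We derive Theorem \ref{thm:main} from the following proposition, which is proved in Sections \ref{sec:convex} and \ref{sec:reg}. Bellman equations are treated in Section \ref{sec:bootstrap} and second order equations in Section \ref{sec:second}.

\begin{proposition}\label{prop:smooth}
Let $\cH$ be as in Theorem \ref{thm:main} and let $v$ be a supersolution of \eqref{eq:HJB}. Let $K=\{\Upsilon\le R\}$ be non-empty, and put $K'=\{\Upsilon\le R+1\}$ and $m=\min_{K'}v$. For every $\eta>0$ there is a function $f$, smooth near $K$, such that on $K$
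\[
m-1\le f\le v+\eta,\qquad f-\lambda\cH(\cdot,\nabla f)\ge h-\eta.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $x_0\in E$ and $\eps,\eta\in(0,1)$. Choose $A\ge0$ with $u\le A+\eps\Upsilon/3$ and $v\ge-A-\eps\Upsilon/3$. For $R>\Upsilon(x_0)$, let $f$ be given by Proposition \ref{prop:smooth} with $h=h_2$. The function $u-(1-\eps)f-\eps\Upsilon$ is at most $2A+2-\eps R/3$ on $\{\Upsilon=R\}$. At $x_0$ it is at least $u(x_0)-|v(x_0)|-1-\Upsilon(x_0)$.

For large $R$, its maximum over $K$ is therefore attained at a point $\bar x$ with $\Upsilon(\bar x)<R$. This is a local maximum relative to $E$. The subsolution property and convexity give
\begin{align*}
u(\bar x)&\le h_1(\bar x)+\lambda(1-\eps)\cH(\bar x,\nabla f(\bar x))+\lambda\eps c_\Upsilon\\
&\le h_1(\bar x)+(1-\eps)\left(f(\bar x)-h_2(\bar x)+\eta\right)+\lambda\eps c_\Upsilon.
\end{align*}
Since $\bar x$ is a maximizer and $\Upsilon\ge0$, we obtain
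\begin{align*}
u(x_0)-(1-\eps)(v(x_0)+\eta)-\eps\Upsilon(x_0)&\le u(\bar x)-(1-\eps)f(\bar x)\\
&\le\sup_E(h_1-h_2)+\eps\|h_2\|+\eta+\lambda\eps c_\Upsilon.
\end{align*}
Now let $\eta$ and $\eps$ tend to zero.
\end{proof}

\subsection{Convex combinations}\label{sec:convex}

\begin{lemma}\label{lem:mazur}
Let $\cH$ be a Hamiltonian and let $K\subseteq E$ be compact. Let $\xi_n:K\to\bR^d$ and $g_n:K\to\bR$ be continuous. Suppose that
\begin{enumerate}[(a)]
\item there are $\kappa,C>0$ with $\cH(x,\kappa\xi_n(x))\le C$ and $|g_n(x)|\le C$ for all $n$ and $x\in K$;
\item $\limsup_n[\ip{\xi_n(x)}{w}+g_n(x)]\le\cL(x,w)$ for all $x\in K$ and $w\in\bR^d$.
\end{enumerate}
Then for every $\eta>0$ there is a finite convex combination $(\xi,g)$ of the pairs $(\xi_n,g_n)$ such that $\cH(x,\xi(x))+g(x)\le\eta$ for all $x\in K$.
\end{lemma}

\begin{proof}
On $K\times\bR^d$ define
\[
F_n(x,w)=\ip{\xi_n(x)}{w}+g_n(x)-\cL(x,w).
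\]
Each $F_n$ is upper semi-continuous and bounded above, and it is finite on $D=\{\cL<\infty\}$. Suppose that the conclusion fails for some $\eta$. Since $\cH=\cL^*$, every convex combination of the $F_n$ then exceeds $\eta$ somewhere on $D$.

It follows that, for every $k$, the convex hull of $(F_1,\dots,F_k)(D)$ meets the open convex set $(\eta,\infty)^k$. Otherwise a hyperplane would separate the two sets. Its normal can be taken to be a probability vector $t$, and then $\sum t_nF_n\le\eta$ on $D$. Hence there are finitely supported probability measures $\mu_k$ on $D$ with
\[
\int F_n\,\dd\mu_k>\eta\qquad\text{for }n\le k.
\]
Fenchel's inequality for $2\xi_1$ gives $F_1\le C'-\cL/2$, so $\int\cL\,\dd\mu_k$ is bounded. As $|w|\le\cL(x,w)+C''$ for $x\in K$, the measures $\mu_k$ are tight. Let $\mu$ be a weak limit point. By the Portmanteau theorem,
\[
\int\cL\,\dd\mu<\infty,\qquad\int F_n\,\dd\mu\ge\eta\quad\text{for every }n.
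\]
By (a), all $F_n$ are bounded above by the $\mu$-integrable function $(\cL+C)/\kappa+C$. Fatou's lemma and (b) yield
\[
\eta\le\limsup_n\int F_n\,\dd\mu\le\int\limsup_nF_n\,\dd\mu\le0,
\]
which is a contradiction.
\end{proof}

\subsection{Regularization of supersolutions}\label{sec:reg}

\begin{proof}[Proof of Proposition \ref{prop:smooth}]
We construct smooth functions $f_n$ and then verify the two hypotheses of Lemma \ref{lem:mazur}. Put
\[
M=\max\{m,\|h\|\},\qquad\bar v=v\wedge M,\qquad M'=M-m+2+\frac{M+1+\|h\|}{\lambda}.
\]
Let $\kappa,C$ be given by the coarse estimate for $K'$ and $M'$. We consider only $n$ so large that this estimate applies and that $\Phi_n>M-m+1$ on $K\times\{\Upsilon=R+1\}$.

\smallskip
\underline{\emph{Step 1}}: Inf-convolution. For $z$ in a neighbourhood of $K$ in $\bR^d$, let
\[
v_n(z)=M\wedge\min_{y\in K'}\left[v(y)+\Phi_n(z,y)\right].
\]
This function is locally Lipschitz, and $m\le v_n\le\bar v$ on $K$.

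Fix $x\in K$. Suppose that, along a subsequence, points $y_n\in K'$ satisfy $\limsup_n[v(y_n)+\Phi_n(x,y_n)]\le\bar v(x)$. Then $\Phi_n(x,y_n)$ is bounded, which forces $y_n\to x$. By lower semi-continuity of $v$,
\begin{equation}\label{eq:minimizers}
y_n\to x,\qquad v(y_n)\to\bar v(x),\qquad\Phi_n(x,y_n)\to0.
\end{equation}
Applied to minimizers, this rules out $\liminf_nv_n(x)<\bar v(x)$. Thus $v_n\to\bar v$ pointwise on $K$.

\smallskip
\underline{\emph{Step 2}}: Mollification. For fixed $n$ we use uniform continuity to choose $\delta_n>0$ such that $v_n$ is defined on the $2\delta_n$-neighbourhood of $K$ and the following holds. For $x\in K$, $y\in K'$ and $|z-x|\le\delta_n$, each of the quantities
\[
v_n(z),\quad\Phi_n(z,y),\quad p_n(z,y),\quad\cH(y,q_n(z,y)),\quad\cH(x,\kappa p_n(z,y))
\]
is within $1/n$ of its value at $z=x$. Let $\rho_n$ be a smooth probability density supported in the ball of radius $\delta_n$, and set
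\[
f_n=\rho_n*v_n,\qquad\xi_n=\rho_n*\nabla v_n=\nabla f_n,\qquad g_n=\frac{h-f_n}{\lambda}.
\]
On $K$ we have $m-1\le f_n\le\bar v+1/n$, and $f_n\to\bar v$ pointwise.

Let $x\in K$ and $|z-x|\le\delta_n$, and suppose that $v_n$ is differentiable at $z$. There are two cases.
\begin{enumerate}[(I)]
\item $v_n(z)=M$. Then $z$ is a maximum point, so $\nabla v_n(z)=0$. Moreover $\bar v(x)\ge M-1/n$.
\item $v_n(z)=v(y)+\Phi_n(z,y)<M$ for some $y\in K'$. The function $v(y)+\Phi_n(\cdot,y)$ touches $v_n$ from above at $z$, so $\nabla v_n(z)=p_n(z,y)$. We have $v(y)+\Phi_n(x,y)\le M+1$, and hence $\Upsilon(y)<R+1$. Thus $y$ is a local minimum of $v+\Phi_n(z,\cdot)$ relative to $E$. The supersolution property and the choice of $\delta_n$ give
\begin{equation}\label{eq:caseII}
\cH(y,q_n(x,y))\le\frac{v(y)-h(y)}{\lambda}+\frac1n,\qquad v(y)+\Phi_n(x,y)\le\bar v(x)+\frac2n.
\end{equation}
\end{enumerate}

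\underline{\emph{Step 3}}: Domination. In case (II), both $\Phi_n(x,y)$ and $\cH(y,q_n(x,y))$ are at most $M'$. The coarse estimate gives $\cH(x,\kappa\nabla v_n(z))\le C+1$. This bound is trivial in case (I). By Jensen's inequality, $\cH(x,\kappa\xi_n(x))\le C+1$ on $K$. The $g_n$ are uniformly bounded, so hypothesis (a) of Lemma \ref{lem:mazur} holds.

\smallskip
\underline{\emph{Step 4}}: The pointwise bound. Fix $x\in K$ and $w\in\bR^d$, and put $c=(\bar v(x)-h(x))/\lambda$. Since $g_n(x)\to-c$, hypothesis (b) amounts to
\begin{equation}\label{eq:step4}
\limsup_n\,\ip{\xi_n(x)}{w}\le c+\cL(x,w).
\end{equation}
As $\xi_n(x)$ is an average, there is a point of differentiability $z_n$ with $|z_n-x|\le\delta_n$ and $\ip{\xi_n(x)}{w}\le\ip{\nabla v_n(z_n)}{w}$. We treat the two cases along separate subsequences.

If (I) occurs infinitely often, then $\bar v(x)=M$ and $c\ge0$. Along these indices $\nabla v_n(z_n)=0$, which gives \eqref{eq:step4}. If (II) occurs infinitely often, the corresponding points $y_n$ satisfy \eqref{eq:minimizers} by the second inequality in \eqref{eq:caseII}. The first inequality then gives $\limsup_n\cH(y_n,q_n(x,y_n))\le c$. Since $|\nabla v_n(z_n)-p_n(x,y_n)|\le1/n$, the pointwise estimate at $x$ yields \eqref{eq:step4}.

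\smallskip
Finally, apply Lemma \ref{lem:mazur} to the indices $n\ge1/\eta$, with $\eta/\lambda$ in place of $\eta$. The corresponding convex combination $f$ of the $f_n$ has the required properties.
\end{proof}

\subsection{From the internal Hamiltonian to the full Hamiltonian}\label{sec:bootstrap}

\begin{proof}[Proof of Theorem \ref{thm:bellman}]
By Proposition \ref{prop:reg}(a), $\cH$ is a Hamiltonian. Let $x$, $(y_n)$ and $c$ satisfy \eqref{eq:Phyp} for $\cH$, and let $\cL(x,w)<\infty$. Proposition \ref{prop:reg}(b) gives a finite convex combination $w=\sum t_iw_i$ with $t_i>0$, and controls $\theta_i$, such that
\[
\sum_it_i\left[\Lambda^*(x,w_i,\theta_i)+\cI(x,\theta_i)\right]\le\cL(x,w).
\]
These controls do not depend on $n$. By (B4),
\[
\limsup_n\Lambda(y_n,q_n,\theta_i)\le\limsup_n\left[\cH(y_n,q_n)+\cI(y_n,\theta_i)\right]\le c+\cI(x,\theta_i)<\infty.
\]
By (A4), $\limsup_n\ip{p_n}{w_i}\le c+\cI(x,\theta_i)+\Lambda^*(x,w_i,\theta_i)$. Multiplying by $t_i$ and summing proves the pointwise estimate for $\cH$.

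In case (a), the coarse estimate passes directly from $\cG$ to $\cH$. In case (b), let $x,y\in K$ satisfy $\Phi_n(x,y)\le M$ and $\cH(y,q_n)\le M$. Then $\Lambda(y,q_n,\theta)\le M+\cI(y,\theta)$ for all $\theta$. By \eqref{eq:coarseLambda} and \eqref{eq:coarseI}, there is a constant $C'\ge1$, depending only on $C$ and $M$, with
\[
\Lambda(x,\kappa p_n,\theta)\le C'(1+\cI(x,\theta)).
\]
By (A2), $\Lambda(x,\kappa p_n/C',\theta)\le1+\cI(x,\theta)$. Hence $\cH(x,\kappa p_n/C')\le1$.
\end{proof}

\begin{lemma}\label{lem:CE}
If a Hamiltonian $\cG$ satisfies the continuity estimate for $\Psi$, then it satisfies the pointwise and coarse estimates for $\Phi_n=n\Psi$.
\end{lemma}

\begin{proof}
Assume \eqref{eq:Phyp}. A subsequence along which $\cG(x,p_n)\ge c+\delta$, with $\delta>0$, would violate \eqref{eq:CE}. This proves the pointwise estimate.

Suppose that the coarse estimate fails for $K$ and $M$. For every $k$ there are then $n_k\ge k^2$ and $x_k,y_k\in K$ with
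\[
n_k\Psi(x_k,y_k)\le M,\qquad\cG(y_k,q_{n_k})\le M,\qquad\cG(x_k,p_{n_k}/k)>1.
\]
By convexity, $\cG(y_k,q_{n_k}/k)\le M/k$. This violates \eqref{eq:CE} with $\alpha_k=n_k/k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:KS}]
Lemma \ref{lem:CE} gives (A4). Fix any control $\theta_*$. By the same lemma, $\cG=\Lambda(\cdot,\cdot,\theta_*)$ satisfies the coarse estimate. Since $\cI\ge0$ and $\Lambda(x,p,\theta^0_x)\le\cH(x,p)$, condition (K2) gives
\[
\cH\le\max\{M,C_1\cG+C_2\},\qquad\cG\le\max\{M,C_1\cH+C_2\}
\]
on $K\times\bR^d$. Thus (A3) holds and Theorem \ref{thm:bellman}(a) applies.
\end{proof}

\begin{remark}[Earlier results]\label{rem:contains}
Conditions (B1) and (K3) imply (B4). Indeed, let $y_k\to x$. If $\cI(x,\theta)=\infty$, use (B1). Otherwise the first part of (K3) bounds $\cI(\cdot,\theta)$ near $x$, and the second part gives $\cI(y_k,\theta)\to\cI(x,\theta)$. So \cite[Theorem 2.6]{KS} follows from Corollary \ref{cor:KS}, or from Appendix \ref{app:two} if two penalization functions are used.

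In \cite{DK}, the map $\cH$ is shown to be continuous, and it is a Hamiltonian with a containment function. Given sequences as in \eqref{eq:CE} with $\cG=\cH$, choose controls that are $1/k$-optimal at $x_k$. They are relatively compact by hypothesis (V) of that paper, so its hypothesis (VII) gives \eqref{eq:CE} for $\cH$. The stationary comparison theorem of \cite{DK} therefore follows from Lemma \ref{lem:CE} and Theorem \ref{thm:main}.
\end{remark}

\subsection{Second order equations}\label{sec:second}

\begin{proof}[Proof of Theorem \ref{thm:second}]
Lemma \ref{lem:mazur}, Proposition \ref{prop:reg} and the proof of Theorem \ref{thm:bellman} use only that $p$ and $w$ lie in a finite-dimensional Euclidean space. The deduction of Theorem \ref{thm:main} from Proposition \ref{prop:smooth} is also unchanged. It remains to adapt Step 2 of the proof of that proposition. We choose $\delta_n$ uniformly over all matrices $X,Y$ of norm at most $3n$.

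The function $v_n-\frac n2|\cdot|^2$ is concave. By Alexandrov's theorem, $v_n$ has a second order expansion at almost every $z$, with Hessian $Z\le n\,\mathrm{Id}$. In case (I) we have $Z\le0$, and we put $X=0$. In case (II) we define $Y,X\in\mathbb S^d$ by
\[
\ip{Y\zeta}{\zeta}=\max_\xi\left[\ip{Z\xi}{\xi}-\tfrac{3n}{2}|\xi-\zeta|^2\right],\qquad
\ip{X\xi}{\xi}=\min_\zeta\left[\ip{Y\zeta}{\zeta}+3n|\xi-\zeta|^2\right].
\]
The bound on $Z$ and the choice $\xi=0$ give $-\frac{3n}2\mathrm{Id}\le Y\le3n\,\mathrm{Id}$. This in turn gives $-3n\,\mathrm{Id}\le X\le Y$. Inequality \eqref{eq:matrix} and $Z\le X$ follow from the definitions.

The maximum defining $Y$ is attained at a point $\xi$ that depends linearly on $\zeta$. For this $\xi$, and for $y+\zeta\in K'$,
\begin{align*}
v(y+\zeta)&\ge v_n(z+\xi)-\tfrac n2|z+\xi-y-\zeta|^2\\
&=v(y)+\ip{n(z-y)}{\zeta}+\tfrac12\left[\ip{Z\xi}{\xi}-n|\xi-\zeta|^2\right]+o(|\zeta|^2)\\
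&\ge v(y)+\ip{n(z-y)}{\zeta}+\tfrac12\ip{Y\zeta}{\zeta}+o(|\zeta|^2).
\end{align*}
Test with $Y-\delta\,\mathrm{Id}$ and let $\delta\downarrow0$. This gives $\lambda\cH(y,n(z-y),Y)\le v(y)-h(y)$, and hence \eqref{eq:caseII}.

The matrix $X=X(z)$ is bounded and measurable in $z$. Steps 3 and 4 now apply with $(\nabla v_n,X)$ in place of $\nabla v_n$ and with $\xi_n=\rho_n*(\nabla v_n,X)$. Finally, the singular part of the Hessian of a concave function is non-positive, so $\nabla^2f_n\le\rho_n*Z\le\rho_n*X$. Since $\cH$ is non-decreasing in the matrix variable, the convex combination given by Lemma \ref{lem:mazur} satisfies $\cH(\cdot,\nabla f,\nabla^2f)\le\cH(\cdot,\xi)$. This completes the proof.
\end{proof}

\section{Sharpness of the assumptions}\label{sec:sharp}

All counterexamples have $\lambda=1$ and bounded sub- and supersolutions. The containment function throughout this section is $\Upsilon(x)=(1+|x|^2)^{1/2}$. We start with a subsolution that reflects the possibility of leaving the origin at finite cost.

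\begin{lemma}\label{lem:escape}
Let $g:(0,1]\to[0,\infty)$ be continuous and integrable, with $g(t)\to\infty$ as $t\downarrow0$. Choose $t_*\in(0,1)$ with $\int_0^{t_*}g\le\frac12$. Let $\cH\ge0$ be a Hamiltonian on $\bR^d$ such that $\cH(te_1,p)\ge1$ whenever $0<t<1$ and $p_1=g(t)$. Suppose that $h\ge0$ and $h(t_*e_1)=1$. Then
\[
u(te_1)=\frac12+\int_0^tg\quad\text{for }0\le t\le t_*,\qquad u=0\quad\text{elsewhere},
\]
defines a subsolution.
\end{lemma}

\begin{proof}
The function $u$ is upper semi-continuous and $u\le1$. At the origin no $C^1$ function touches $u$ from above. At $te_1$ with $0<t<t_*$, a test function has $\partial_1f=g(t)$, so $u-\cH\le0\le h$. At all other points $u\le h$ and $\cH\ge0$.
\end{proof}

\subsection{Optimal growth}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
For $r>0$ put $S(r)=\varphi^{-1}(\max\{1/r,\varphi(1)\})$. For $s\ge1$ we have $S(r)>s$ if and only if $r<1/\varphi(s)$. Therefore
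\begin{equation}\label{eq:layer}
\int_0^1S(r)\,\dd r=1+\int_1^\infty\frac{\dd s}{\varphi(s)}.
\end{equation}

\underline{\emph{Sufficiency}}: In both cases there is a continuous $\omega>0$ on $(0,\infty)$ with
\[
|b(x,\theta)-b(y,\theta)|\le C(1+\cI(x,\theta))\,\omega(|x-y|),\qquad\int_0^1\frac{\dd r}{\omega(r)}=\infty.
\]
In (a), take $\omega(r)=r$. In (b), take $\omega=1/S$ and use $\min\{\varphi(s)r,1\}\le s/S(r)$. This inequality is clear for $s\ge S(r)$. For $s<S(r)$ it follows from $\varphi(s)/s\le\varphi(S(r))/S(r)=1/(rS(r))$.

We use an Osgood-type penalization. Choose continuous $\chi_n:[0,\infty)\to[0,1]$ that vanish near $0$ and satisfy $\int_0^{1/n}\chi_n/\omega\ge n^2$, and let
\[
\Phi_n(x,y)=\frac1n\int_0^{|x-y|}\frac{\chi_n(r)}{\omega(r)}\,\dd r.
\]
This is a penalization sequence with $p_n=q_n$, and
\[
\Lambda(x,p_n,\theta)\le\Lambda(y,q_n,\theta)+\frac Cn(1+\cI(x,\theta)).
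\]
Thus (A4) and \eqref{eq:coarseLambda} hold. The finite convex function $\sup_x\cH(x,\cdot)$ is locally bounded, which gives (A3). Theorem \ref{thm:bellman}(b) applies.

\smallskip
\underline{\emph{Necessity}}: Let $d=1$. We include an isolated control with $b=0$ and $\cI=0$, so that $\cH\ge0$.

For (a), suppose that $\varphi(s)/s$ is unbounded. Choose $s_k\ge k$ with $\varphi(s_k)\ge2^ks_k$, and add the controls $k=1,2,\dots$ with
\[
b(x,k)=s_k\min\{2^kx^+,2^{-k}\},\qquad\cI(k)=s_k-1.
\]
We have $b(x,k)p-\cI(k)\le1$ once $2^k\ge|p|$, so $\cH$ belongs to the class. Put $g(t)=2/\sqrt t$. For $4^{-k}\le t\le4^{1-k}$, the control $k$ shows that $\cH(t,g(t))\ge1$.

For (b), suppose that the integrals in \eqref{eq:layer} are finite. Add instead the controls $\theta\in[1,\infty)$ with
\[
b(x,\theta)=\min\{\varphi(\theta)x^+,1\},\qquad\cI(\theta)=\theta-1.
\]
Put $g=S$. The control $\theta=S(t)$ shows that $\cH(t,g(t))\ge1$.

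In both cases take $h(x)=\min\{x^+/t_*,1\}$. Lemma \ref{lem:escape} gives a subsolution with $u(0)=\frac12$. Since $\cH(0,\cdot)=0$, the function $v=\mathbf 1_{(0,\infty)}$ is a supersolution, and $v(0)=0$.
\end{proof}

\subsection{The growth condition cannot be deleted}

\begin{proof}[Proof of Theorem \ref{thm:counter}(a)]
Let $\Theta$ consist of $[0,1]$ and an isolated control with $\Lambda=0$ and $\cI=0$. For $\theta\in[0,1]$ put $\cI(\theta)=36/\theta$ and
\begin{align*}
\ell(x,p,\theta)&=p_1+\min\{|x_1-\theta|,1\}\,p_2,\\
\chi(x,\theta)&=\cI(\theta)\left(1-10\,\theta^{-3}|x-(\theta,0)|\right)^+,\\
F(x,\ell,\theta)&=\ell^++\chi(x,\theta)\,(\ell-\theta^{-1/2})^+.
\end{align*}
At $\theta=0$ we set $\cI=\infty$ and $F=\ell^+$. Let $\Lambda(x,p,\theta)=F(x,\ell(x,p,\theta),\theta)$.

\smallskip
\underline{\emph{The hypotheses}}: For bounded $\ell$, the second term of $F$ vanishes when $\theta$ is small. Hence $F$ is continuous, and $\Lambda$ is bounded for $|p|\le1$. This gives (A1) and containment. Condition (A2) and the conditions on $\cI$ are clear.

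For (K1), take $\Psi=\frac12|x-y|^2$. The values of $\ell$ at $x_k$ and $y_k$ differ by at most $\alpha_k|x_k-y_k|^2\to0$. They are bounded above because $\ell\le\Lambda$. As $F$ vanishes for $\ell\le0$, it is uniformly continuous on $K\times(-\infty,M]\times[0,1]$ for compact $K$, and (K1) follows. By Lemma \ref{lem:CE} and Theorem \ref{thm:bellman}, $\cH$ is a Hamiltonian that satisfies the pointwise estimate.

\smallskip
\underline{\emph{A subsolution}}: Let $g(t)=1+t^{-1/2}$. If $p_1=g(t)$, the control $\theta=t$ gives $\cH((t,0),p)\ge p_1\ge1$. Let $t_*$ and $u$ be as in Lemma \ref{lem:escape}. Choose a smooth non-increasing $\zeta$ with $\zeta=1$ on $(-\infty,1]$, $\zeta=0$ on $[2,\infty)$ and $|\zeta'|\le2$. Define
\[
v(x)=\begin{cases}\zeta(x_2/x_1^3)&\text{if }x_1>0,\\ \mathbf 1_{\{x_2<0\}}&\text{if }x_1\le0,\end{cases}
\qquad h(x)=\min\{x_1^+/t_*,1\}\,v(x).
\]
Then $h$ is continuous, $u$ is a subsolution, and $u(0)=\frac12>0=v(0)$.

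\smallskip
\underline{\emph{The function $v$ is a supersolution}}: It is lower semi-continuous and $v\ge h$, so it suffices to show $\cH\le0$ for all test functions. Off the half-line $N=\{x_1\le0,\,x_2=0\}$, the function $v$ is smooth. Its gradient vanishes unless $0<x_1^3<x_2<2x_1^3$. At such points $\chi=0$, because $\chi(x,\theta)>0$ implies $x_1\ge\frac9{10}\theta$ and $x_2\le\theta^3/10<x_1^3$. Moreover,
\[
\ell(x,\nabla v,\theta)\le|\zeta'|\,x_1^{-3}\left(6x_1^2-\min\{|x_1-\theta|,1\}\right).
\]
If $\theta>3x_1$, the minimum is at least $2x_1\ge6x_1^2$, so $\ell\le0$. If $\theta\le3x_1$, then $\ell\le12/x_1\le\cI(\theta)$. Thus $\cH(x,\nabla v)\le0$.

Finally, $v=0$ on $\{x_2\ge2(x_1^+)^3\}$. A function touching $v$ from below at a point of $N$ therefore has $\partial_1f=0$ and $\partial_2f\le0$. Hence $\ell\le0$ and $\cH\le0$ there as well.
\end{proof}

\subsection{Comparison for each control is not enough}

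The coefficient $\beta$ below is modelled on Pli\'s's counterexample to the relaxation theorem for differential inclusions \cite{Pl63}.

\begin{proof}[Proof of Theorem \ref{thm:counter}(b)]
Let $\Theta=[0,\pi]$, $\cI=0$, $\cG(p)=\max\{0,p_1,p_2\}$ and
\begin{align*}
\beta(x,\theta)&=\min\{1,\,|x_2|^{1/2}+|\sin(x_1-\theta)|\},\\
\Lambda(x,p,\theta)&=\max\{\cG(p),\,2p_1+\beta(x,\theta)p_2\}.
\end{align*}
We have $\cG\le\Lambda\le3\cG$. This gives (K2), containment, and the coarse estimate for $\cH$ with the quadratic penalization. The remaining hypotheses other than (K1) are clear.

\smallskip
\underline{\emph{Comparison for fixed $\theta$}}: We apply Theorem \ref{thm:main} with a penalization that depends on $\theta$. Let $Z=\theta+\pi\mathbb Z$, let $\psi_n$ be a primitive of $\min\{1,\frac12+n^2\operatorname{dist}(\cdot,Z)\}$, and put
\[
\Phi_n(x,y)=\tfrac n2(\psi_n(x_1)-\psi_n(y_1))^2+\tfrac n2(x_2-y_2)^2.
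\]
We suppress $n$ in the momenta and in the sequence $y\to x$, so that their subscripts denote coordinates. With $a=n(\psi_n(x_1)-\psi_n(y_1))$ we have
\[
p_1=a\psi_n'(x_1),\qquad q_1=a\psi_n'(y_1),\qquad p_2=q_2.
\]
Hence $\Lambda(x,p,\theta)\le3\cG(p)\le6\cG(q)\le6\Lambda(y,q,\theta)$, which gives the coarse estimate.

Now fix $x$ and assume \eqref{eq:Phyp}. If $x_1\notin Z$, then $p_1=q_1$ for large $n$. If $x_1\in Z$, then for large $n$ either $q_1=2p_1$, or $|x_1-y_1|\le n^{-2}$ and $|a|\le1/n$. In all cases $p_1\le q_1^++o(1)$, so $\limsup\cG(p)\le c$. It remains to bound $2p_1+\beta(x,\theta)p_2$.

If $\beta(x,\theta)=0$, then $x_1\in Z$ and $2p_1\le\cG(q)+o(1)$. Let $\beta(x,\theta)>0$. Both $p_1$ and $p_2$ are bounded above, so only subsequences along which $p_2$ is bounded matter. Along these,
\[
2p_1+\beta(x,\theta)p_2\le2q_1^++\beta(y,\theta)q_2+o(1)\le\Lambda(y,q,\theta)+o(1).
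\]
Thus $\limsup\Lambda(x,p,\theta)\le c$, which proves the pointwise estimate.

\smallskip
\underline{\emph{Failure for $\cH$}}: For $p_2\le0$ we have
\[
\cH(x,p)=\max\{0,\,p_1,\,2p_1+\min\{1,|x_2|^{1/2}\}\,p_2\}.
\]
Let $W=\arctan$ and $V=W-W'/2$. From $|W''|\le W'\le1$ we get $0<V'<2$ and $V-V'\ge W-2W'$. Let $\rho$ be bounded, non-decreasing and smooth on $(0,\infty)$, with $\rho(t)=\sqrt{t^+}$ for $t\le1$. Define $h(x)=W(x_1)-2W'(x_1)-6\rho(x_2)$ and
\[
u(x)=\begin{cases}W(x_1)&\text{if }x_2\le0,\\ \inf h&\text{if }x_2>0,\end{cases}\qquad
v(x)=\begin{cases}W(x_1)&\text{if }x_2<0,\\ V(x_1)-4\rho(x_2)&\text{if }x_2\ge0.\end{cases}
\]
The function $u$ is upper and $v$ is lower semi-continuous. Both solve the equation classically for $x_2<0$.

On $x_2=0$, a test function for $u$ has $p_1=W'$ and $p_2\le0$, so $\cH=2W'$. For $x_2>0$, the function $u$ is constant and $u\le h$. Hence $u$ is a subsolution.

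No $C^1$ function touches $v$ from below on $x_2=0$. For $0<x_2\le1$ we have $\cH(x,\nabla v)=\max\{V',2V'-2\}=V'$. For $x_2>1$ we have $\cH(x,\nabla v)\le2V'\le V'+2\rho$. In both regions $v-\cH\ge h$, so $v$ is a supersolution. However, $u>v$ on $x_2=0$.
\end{proof}

\begin{remark}
The same $\cH$ shows that neither (B3) nor (B4) can be dropped from Corollary \ref{cor:KS}. Write $\beta_0=\min\{1,|x_2|^{1/2}\}$. For (B3), take $\Theta=\{1,2,\dots\}$, $\cI=0$ and $\beta=\max\{\beta_0,1/\theta\}$, which is Lipschitz for each $\theta$. For (B4), take $\Theta=[0,1]$ and $\beta=\theta$, with $\cI(x,\theta)=0$ for $\theta\ge\beta_0(x)$ and $\cI(x,\theta)=\infty$ otherwise. This last cost is even continuous in $x$ in the sense of $\Gamma$-convergence.
\end{remark}

\section{Examples of Hamiltonians}\label{sec:examples}

We consider diffusions first and then mean-field jump processes. The first example uses part (b) of Theorem \ref{thm:bellman}, and the second uses part (a). In both, (K2) may fail.

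\subsection{Degenerate diffusions}

\begin{proposition}\label{prop:diffusion}
Let $E=\bR^d$ and
\[
\Lambda(x,p,X,\theta)=\tfrac12\operatorname{tr}\left(\sigma\sigma^T(x,\theta)X\right)+\ip{b(x,\theta)}{p}+\ip{a(x,\theta)p}{p},
\]
where $\sigma,b,a$ are continuous and $a$ is positive semi-definite. Write $|p|_{x,\theta}=\ip{a(x,\theta)p}{p}^{1/2}$. Suppose that (A3) and Assumption \ref{ass:I} hold. Suppose that for every compact $K$ there is a $C$ such that, for all $x,y\in K$, $\theta\in\Theta$ and $|p|=1$, we have \eqref{eq:coarseI} and
\begin{multline*}
|\sigma(x,\theta)-\sigma(y,\theta)|^2+\ip{b(x,\theta)-b(y,\theta)}{x-y}^++\left(|p|_{x,\theta}-|p|_{y,\theta}\right)^2\\
\le C(1+\cI(x,\theta))\,|x-y|^2,
\end{multline*}
where matrices carry the Frobenius norm. Then the comparison principle holds for $\cH$.
\end{proposition}

\begin{proof}
Take $\Phi_n=\frac n2|x-y|^2$. We scale the momentum by $s\in(0,1)$, a standard device for quadratic Hamiltonians \cite{DL06,FK06}. Apply \eqref{eq:matrix} to the columns of $\sigma(x,\theta)$ and $\sigma(y,\theta)$, and apply $s^2(A+B)^2\le sA^2+B^2/(1-s)$ to the quadratic term. This gives
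\[
\Lambda(x,sp_n,\theta)\le s\Lambda(y,q_n,\theta)+C(1+\cI(x,\theta))\left(5\Phi_n+\frac{4\Phi_n^2}{1-s}\right).
\]
For $s=\frac12$ we obtain \eqref{eq:coarseLambda}. If $\cI(x,\theta)<\infty$ and \eqref{eq:Phyp} holds for $\Lambda(\cdot,\cdot,\theta)$, Fenchel's inequality yields $\limsup_n\ip{p_n}{w}\le c+\Lambda^*(x,w,\theta)/s$. Letting $s\uparrow1$ proves (A4). Now apply Theorem \ref{thm:bellman}(b), in its second order form if $\sigma\ne0$.
\end{proof}

Let $\sigma=0$ and let $\Lambda$ be as in \eqref{eq:example}, with any compact metric space in place of $\bT$. The conditions on $a$ and $b$ follow from the Lipschitz bounds and the triangle inequality in $L^2(\theta)$. Condition (A3) holds because $b$ and $c$ are bounded.

Both Donsker-Varadhan functionals of \cite[Propositions 5.9 and 5.10]{KS} are admissible. They satisfy Assumption \ref{ass:I} by Remark \ref{rem:contains}. The proofs given there show that, locally in $x$, the first is bounded and the second is comparable to the Fisher information up to additive constants, which gives \eqref{eq:coarseI}. Thus uniform ellipticity of the slow diffusion can be dropped when its diffusion matrix has a Lipschitz square root. A relaxation of ellipticity was anticipated in \cite[Remark 5.2]{KS}.

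\smallskip

The cost in \eqref{eq:example} is also admissible. We have $\cI(y,\theta)\le2\cI(x,\theta)$, Lebesgue measure has cost zero, and (B4) follows by dominated convergence. For (B1), let $(x_j,\theta_j)\to(x,\theta)$ with bounded costs, and write $\theta_j=g_j^2\dd z$. Along a subsequence, $g_j\to g$ weakly in $H^1$ and uniformly, so $\theta=g^2\dd z$. Since $k(x_j,\cdot)\to k(x,\cdot)$ boundedly almost everywhere, $k(x_j,\cdot)^{1/2}g_j'$ converges weakly in $L^2$ to $k(x,\cdot)^{1/2}g'$. This proves (B1), and (B3) follows because $\Theta$ is compact. Hence the comparison principle holds for the example of the introduction.

\subsection{Mean-field jumps with vanishing rates}

Let $\Gamma$ be the set of pairs $e=(a,b)$ of distinct elements of $\{1,\dots,N\}$. Let $E=\cP(\{1,\dots,N\})\times[0,\infty)^\Gamma$, viewed as a subset of its affine hull. We write $x=(\mu,j)$ and $s_e(p)=p_b-p_a+p_e$. In \cite[Proposition 5.13]{KS}, the rates for different controls have bounded ratios. Here a control may switch a transition off.

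\begin{proposition}
Let $\cI$ satisfy Assumption \ref{ass:I}, and let
\[
\Lambda(x,p,\theta)=\sum_{e=(a,b)\in\Gamma}\gamma_e(\mu_a)\,r_e(\mu,\theta)\left[\exp s_e(p)-1\right].
\]
Here $\gamma_e\ge0$ is continuous and non-decreasing, and $r_e\ge0$ is continuous and bounded. Suppose that for all $x$ and $e$ there is a control $\theta$ with $\cI(x,\theta)<\infty$ and $r_e(\mu,\theta)>0$. Then the comparison principle holds for $\cH$.
\end{proposition}

\begin{proof}
Conditions (A1)--(A3) hold with $\Upsilon=\sum_ej_e$. For $y=(\nu,j')$, we combine the two penalizations of \cite{Kr17} into
\[
\Phi_n(x,y)=\frac{\alpha_n}{2}\sum_a\left((\nu_a-\mu_a)^+\right)^2+\frac n2|j-j'|^2.
\]
We take $\alpha_n\ge n$ so large that $\Phi_n\le n$ implies $|\gamma_e(\mu_a)-\gamma_e(\nu_a)|\le\exp(-n)$ for all $e=(a,b)$. Since $\Phi_n$ depends only on $x-y$, the two momenta agree. We denote them by $p$.

To prove (A4), assume \eqref{eq:Phyp} for a fixed $\theta$, and consider each term of $\Lambda$. If its rate at $x$ is positive, then $\exp s_e(p)$ is bounded, so the difference of the terms at $x$ and $y_n$ tends to zero. If its rate at $x$ is zero, then the term at $x$ vanishes and the term at $y_n$ is at least $-o(1)$. Thus $\limsup_n\Lambda(x,p,\theta)\le c$.

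Let $\cG=\sum_e\gamma_e(\mu_a)[\exp s_e(p)-1]$. Clearly $\cH\le C\cG+C'$. Conversely, by the hypothesis and (B4), every point has a neighbourhood on which $\gamma_e(\mu_a)\exp s_e(p)\le C\cH+C'$ for each $e$, with suitable constants. So $\cG$ and $\cH$ are bounded above on the same subsets of $K\times\bR^d$.

It remains to check the coarse estimate for $\cG$. Let $\Phi_n(x,y)\le M$ and $e=(a,b)$. If $\nu_a\ge\mu_a$, then $\gamma_e(\mu_a)\le\gamma_e(\nu_a)$. Otherwise $p_b-p_a\le0$, so that $s_e(p)\le p_e\le\sqrt{2nM}$. In both cases, for large $n$,
\[
\gamma_e(\mu_a)\exp s_e(p)\le\gamma_e(\nu_a)\exp s_e(p)+1.
\]
Hence $\cG(x,p)\le\cG(y,p)+C$, and Theorem \ref{thm:bellman}(a) applies.
\end{proof}

\appendix

\section{Viscosity solutions}\label{app:visc}

In \cite{KS}, an upper semi-continuous $u$ that is bounded above is called a subsolution if, for every smooth $f$ that is constant outside a compact subset of $E$, there are points $x_k$ with
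\begin{equation}\label{eq:seq}
\begin{gathered}
(u-f)(x_k)\to\sup_E(u-f),\\
\limsup_k\left[u(x_k)-\lambda\cH(x_k,\nabla f(x_k))-h(x_k)\right]\le0.
\end{gathered}
\end{equation}
Supersolutions are defined symmetrically.

\begin{lemma}
Let $\cH$ be a Hamiltonian with a containment function. For subsolutions bounded above and supersolutions bounded below, this definition is equivalent to Definition \ref{def:visc}.
\end{lemma}

\begin{proof}
Assume \eqref{eq:seq}, and let $u-f$ have a local maximum at $x$. After adding a constant and $|\cdot-x|^2$ to $f$, we have $u(x)=f(x)$ and $u-f\le-|\cdot-x|^2$ on a compact set $E\cap\bar B(x,2r)$. Let smooth functions $f_k$ converge to $f$ in $C^1$ on this ball. Let $\chi$ be a smooth cut-off supported in $B(x,2r)$ and equal to $1$ on $B(x,r)$, and put $\tilde f_k=\chi f_k+(1-\chi)(1+\sup u)$. Then $(u-\tilde f_k)(x)\to0$, and uniformly on $E$,
\[
u-\tilde f_k\le-\min\{|\cdot-x|^2,1\}+o(1).
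\]
Choose $x_k$ satisfying \eqref{eq:seq} for $\tilde f_k$ up to an error $1/k$. Then $x_k\to x$ and $u(x_k)\to u(x)$. The subsolution inequality at $x$ follows by continuity.

Conversely, let $u$ satisfy Definition \ref{def:visc}, and let $f$ be constant outside a compact set. If $u-f$ attains its supremum, a constant sequence will do. Otherwise, maximizers $x_\eps$ of $u-f-\eps\Upsilon$ form a maximizing sequence for $u-f$ as $\eps\downarrow0$, and they leave every compact set. Eventually $\nabla f(x_\eps)=0$, so
\[
u(x_\eps)-h(x_\eps)\le\lambda\cH(x_\eps,\eps\nabla\Upsilon(x_\eps))\le\lambda\eps c_\Upsilon.
\]
Supersolutions are treated in the same way, using $\cH(x,-\eps\nabla\Upsilon(x))\ge-\eps c_\Upsilon$.
\end{proof}

\section{Regularity of the Hamiltonian}

\begin{proposition}\label{prop:reg}
Suppose that (A1), (A2) and Assumption \ref{ass:I} hold, and that the map $\cH$ in \eqref{eq:H} is bounded above on compact sets.
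\begin{enumerate}[(a)]
\item $\cH$ is a Hamiltonian.
\item If $\cL(x,w)<\infty$, there are finitely many $t_i>0$, $w_i$ and $\theta_i$ with $\sum t_i=1$, $\sum t_iw_i=w$ and $\sum t_i[\Lambda^*(x,w_i,\theta_i)+\cI(x,\theta_i)]\le\cL(x,w)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Convexity and $\cH(x,0)=0$ are clear. By (A1) and (B4), $\cH$ is a supremum of continuous functions with values in $[-\infty,\infty)$, so it is lower semi-continuous. Let $(x_k,p_k)\to(x,p)$, and let $\theta_k$ be $1/k$-optimal for $\cH(x_k,p_k)$. By (A2),
\[
\cH(x_k,2p_k)\ge2\Lambda(x_k,p_k,\theta_k)-\cI(x_k,\theta_k)\ge2\cH(x_k,p_k)-\tfrac2k+\cI(x_k,\theta_k).
\]
Since $\cH(x_k,p_k)\ge-\cH(x_k,-p_k)$, the costs $\cI(x_k,\theta_k)$ are bounded. By (B3), the $\theta_k$ are relatively compact. Upper semi-continuity of $\Lambda-\cI$ now gives $\limsup_k\cH(x_k,p_k)\le\cH(x,p)$.

(b) The function $\cH(x,\cdot)$ is the Legendre transform of $\inf_\theta[\Lambda^*(x,\cdot,\theta)+\cI(x,\theta)]$. Hence $\cL(x,\cdot)$ is the closed convex hull of this infimum. By Carath\'eodory's theorem there are probability vectors $(t_i^k)_{i\le d+2}$, vectors $w_i^k$ and controls $\theta^k_i$ such that the numbers $c_i^k=\Lambda^*(x,w_i^k,\theta_i^k)+\cI(x,\theta_i^k)\ge0$ are finite and
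\[
\sum_it_i^kw_i^k\to w,\qquad\limsup_k\sum_it_i^kc_i^k\le\cL(x,w).
\]
We may assume $t_i^k\to t_i$. For every $r>0$,
\[
c_i^k\ge\cL(x,w_i^k)\ge r|w_i^k|-\max_{|p|\le r}\cH(x,p).
\]
If $t_i=0$, this shows that $t_i^kw_i^k\to0$, and we discard the index $i$. If $t_i>0$, then $c_i^k$ is bounded, so $w_i^k$ and $\theta_i^k$ converge along a subsequence. The claim follows from lower semi-continuity of $\Lambda^*$ and $\cI$.
\end{proof}

\section{The continuity estimate with two penalization functions}\label{app:two}

In \cite[Definition C.2]{KS}, the function $\alpha\Psi$ is replaced by $\alpha_1\Psi_1+\alpha_2\Psi_2$, where $\Psi_1,\Psi_2$ are non-negative and $C^1$, and $\Psi_1+\Psi_2$ is a penalization function. First $\alpha_1\to\infty$ with $\alpha_1\Psi_1\to0$. Then $\alpha_2\to\infty$ with $\alpha_2\Psi_2\to0$ at the limit points of the first step. Condition (K1) asks for \eqref{eq:CE} with the iterated limit inferior. We show that a single penalization sequence covers this case.

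\begin{lemma}
Suppose that the hypotheses of \cite[Theorem 2.6]{KS} hold with this form of (K1). Then there is a penalization sequence for which $\Lambda(\cdot,\cdot,\theta)$ satisfies the pointwise and coarse estimates whenever $\cI(\cdot,\theta)\not\equiv\infty$.
\end{lemma}

The proof of Corollary \ref{cor:KS} then applies, with $\theta_*=\theta_x^0$ for any $x$.

\begin{proof}
Let $K_j=\{\Upsilon\le j\}$. For given $\alpha_1,\alpha_2$, write $p=\sum\alpha_i\nabla_x\Psi_i(x,y)$ and $q=-\sum\alpha_i\nabla_y\Psi_i(x,y)$. Call $(x,y,\theta,\alpha_1,\alpha_2)$ a \emph{$j$-violation} if $x,y\in K_j$, $\theta\in\Theta_{K_j,j}$ and
\[
\Lambda(y,q,\theta)\le j,\qquad\Lambda(x,p,\theta)\ge-j,\qquad\Lambda(x,p,\theta)-\Lambda(y,q,\theta)\ge1/j.
\]
For every $j$ there is a $\delta_j>0$ with the following property. For every $\alpha_2\ge1/\delta_j$ there is a $\tau=\tau(j,\alpha_2)>0$ such that no $j$-violation satisfies
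\[
\alpha_2\Psi_2\le\delta_j,\qquad\alpha_1\Psi_1\le\tau,\qquad\alpha_1\ge1/\tau.
\]
Otherwise, taking $\delta_j=1/k$ and $\tau=1/l$ for $k,l\ge1$ would give a double sequence that contradicts (K1).

Choose $\tau_n\in(0,1]$ below the finitely many numbers $\tau(j,n/k)$ with $j,k\le n$ and $n/k\ge1/\delta_j$. Put
\[
\Phi_n=\tau_n\log(1+\Psi_1/r_n)+n\Psi_2,\qquad r_n=\frac{\tau_n^2}{n}\,e^{-n/\tau_n}.
\]
Its momenta correspond to $\alpha_1=\tau_n/(r_n+\Psi_1)$ and $\alpha_2=n$, and we always have $\alpha_1\Psi_1\le\tau_n$. On $\{\Phi_n\le n\}$ we have $r_n+\Psi_1\le\tau_n^2/n$, so that $\Psi_1\le1/n$ and $\alpha_1\ge n/\tau_n$. In particular, $(\Phi_n)$ is a penalization sequence. Moreover, for fixed $j,k$ and large $n$, the momenta $(p_n/k,q_n/k)$ produce no $j$-violation on $\{\Phi_n\le k\delta_j\}$.

With $k=1$ and $j$ arbitrary, this shows that \eqref{eq:Phyp} implies $\limsup_n\Lambda(x,p_n,\theta)\le c$. For the coarse estimate, choose $j$ with $K\subseteq K_j$ and $\theta\in\Theta_{K_j,j}$, and then an integer $k\ge\max\{M,M/\delta_j\}$. If $\Phi_n\le M$ and $\Lambda(y,q_n,\theta)\le M$, then $\Lambda(y,q_n/k,\theta)\le1$. Hence $\Lambda(x,p_n/k,\theta)\le2$ for large $n$.
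\end{proof}

\begin{thebibliography}{99}

\bibitem{BJ90} E.~N. Barron and R.~Jensen. Semicontinuous viscosity solutions for Hamilton-Jacobi equations with convex Hamiltonians. \emph{Comm. Partial Differential Equations}, 15:1713--1742, 1990.

\bibitem{BDG18} A.~Budhiraja, P.~Dupuis, and A.~Ganguly. Large deviations for small noise diffusions in a fast Markovian environment. \emph{Electron. J. Probab.}, 23, 2018.

\bibitem{CIL92} M.~G. Crandall, H.~Ishii, and P.-L. Lions. User's guide to viscosity solutions of second order partial differential equations. \emph{Bull. Amer. Math. Soc.}, 27:1--67, 1992.

\bibitem{DL06} F.~Da~Lio and O.~Ley. Uniqueness results for second order Bellman-Isaacs equations under quadratic growth assumptions and applications. \emph{SIAM J. Control Optim.}, 45:74--106, 2006.

\bibitem{DFKN} S.~Della~Corte, F.~Fuchs, R.~C. Kraaij, and M.~Nendel. A comparison principle based on couplings of partial integro-differential operators. arXiv:2410.19566.

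\bibitem{DFKN2} S.~Della~Corte, F.~Fuchs, R.~C. Kraaij, and M.~Nendel. A strict comparison principle for integro-differential Hamilton-Jacobi-Bellman equations on domains with boundary. arXiv:2512.04005.

\bibitem{DK} S.~Della~Corte and R.~C. Kraaij. Well-posedness of a Hamilton-Jacobi-Bellman equation in the strong coupling regime. arXiv:2310.05659.

\bibitem{FK06} J.~Feng and T.~G. Kurtz. \emph{Large Deviations for Stochastic Processes}. American Mathematical Society, 2006.

\bibitem{FV89} W.~H. Fleming and D.~Vermes. Convex duality approach to the optimal control of diffusions. \emph{SIAM J. Control Optim.}, 27:1136--1155, 1989.

\bibitem{Ga00} G.~N. Galbraith. Extended Hamilton-Jacobi characterization of value functions in optimal control. \emph{SIAM J. Control Optim.}, 39:281--305, 2000.

\bibitem{Kr17} R.~C. Kraaij. Flux large deviations of weakly interacting jump processes via well-posedness of an associated Hamilton-Jacobi equation. arXiv:1711.00274.

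\bibitem{KS} R.~C. Kraaij and M.~C. Schlottke. Comparison principle for Hamilton-Jacobi-Bellman equations via a bootstrapping procedure. \emph{NoDEA Nonlinear Differential Equations Appl.}, 28, 2021. arXiv:1912.06579.

\bibitem{Mi15} A.~Misztela. On nonuniqueness of solutions of Hamilton-Jacobi-Bellman equations. arXiv:1505.06567.

\bibitem{Mi21} A.~Misztela. Reduction of lower semicontinuous solutions of Hamilton-Jacobi-Bellman equations. arXiv:2108.04905.

\bibitem{Pl63} A.~Pli\'s. Trajectories and quasitrajectories of an orientor field. \emph{Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys.}, 11:369--370, 1963.

\bibitem{Vi93} R.~Vinter. Convex duality and nonlinear optimal control. \emph{SIAM J. Control Optim.}, 31:518--538, 1993.

\end{thebibliography}

\end{document}
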